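\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\textnormal{OPT}}
\newcommand{\KL}{\textnormal{KL}}
\newcommand{\val}{\textnormal{val}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\polylog}{\textnormal{polylog}}
\newcommand{\PB}{\textsc{Pandora's~Box}}
\newcommand{\MPB}{\textsc{Mixture Pandora's~Box}}

\begin{document}
\title{An Entropy Bonus for Weitzman's Rule Yields a Tight Approximation for Pandora's Box with Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\PB{} is a basic model of costly search: given $n$ boxes with opening costs and random values, open boxes adaptively so as to minimize the expected opening cost plus the smallest value found. Weitzman's index rule is optimal for independent values, and an $O(\log m)$ approximation is known when the joint distribution is an explicit list of $m$ scenarios.

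Much less was known about \MPB, the common generalization in which the values come from a mixture of $m$ product distributions. The algorithm of Chawla, Gergatsouli, McMahan, and Tzamos \cite{CGMT23} for this problem takes time exponential in $m$ and needs the components to be well separated. We determine the approximability of the problem up to a constant factor. Adding an information bonus to Weitzman's index gives a polynomial time $36(1+\ln m)$ approximation to the best fully adaptive policy, with no assumption on the components. A ratio of $O(\log m)$ is also achievable when one must select a basis of a matroid. Conversely, no efficient policy achieves ratio $o(\log m)$ unless NP has randomized quasi-polynomial time algorithms. Moreover, ratio $(\log m)^{1/3-\varepsilon}$ is NP-hard, whereas for explicit scenarios no unbounded ratio is NP-hard under the Exponential Time Hypothesis. Our analysis extends to noisy observations the split between entropy and covering that Li, Liang, and Mussmann \cite{LLM20} used for \textsc{Uniform Decision Tree}.
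\end{abstract}

\section{Introduction}

In \PB, a searcher faces $n$ boxes. Box $i$ costs $c_i$ to open and holds a random value $X_i\ge 0$, and the joint distribution of the values is known. The searcher opens boxes one at a time and, on stopping, pays the opening costs plus the smallest value seen. Weitzman \cite{Wei79} showed that a simple index rule is optimal when the values are independent. When they are correlated, an opened box also says something about the others, and a good policy may have to open boxes that it would never select.

Chawla, Gergatsouli, McMahan, and Tzamos \cite{CGMT23} studied fully adaptive policies in two models of correlation. In the \emph{explicit} model, the value vector is one of $m$ listed scenarios. They gave a polynomial time $O(\log m)$ approximation for this model and showed that it is essentially equivalent to \textsc{Uniform Decision Tree}. Through the work of Li, Liang, and Mussmann \cite{LLM20}, the equivalence also yields an $\tilde O(1/\alpha)$ approximation in time $n^{\tilde O(m^\alpha)}$ for every $\alpha\in(0,1)$.

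In their second model, which we call \MPB, nature picks one of $m$ hidden components, and the values are independent given the component. For example, the component may be the state of a market and the values may be individual sellers' quotes. The model contains Weitzman's problem ($m=1$) and the explicit model (every component a point mass). For mixtures, \cite{CGMT23} gives a constant factor approximation in time $n^{\tilde O(m^2/\varepsilon^2)}$, provided that the instance is \emph{$\varepsilon$-separated}: on each box, any two components either have the same distribution or are $\varepsilon$ apart in total variation.

This left the polynomial time approximability of \MPB{} open. Interleaving the Weitzman policies of the $m$ components gives ratio $O(m)$, and we know of no better earlier bound that holds for all instances. The best published hardness known to us is the factor $4-\varepsilon$ inherited from \textsc{Min Sum Set Cover} \cite{FLT04}. It was also unknown whether mixtures are any harder than explicit scenarios.

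Section~\ref{sec:rel} discusses further related work.

\subsection{Our contributions}
Our results are listed below and compared with earlier ones in Table~\ref{tab}.
\begin{itemize}
\item \textbf{Greedy algorithm.} We give a deterministic index rule that is a $36(1+\ln m)$ approximation for \MPB. It runs in polynomial time for arbitrary costs, priors, and components. For $m=1$ it is Weitzman's rule.

\item \textbf{Approximation ratio tightness.} No polynomial time policy has ratio $o(\log m)$ unless NP has randomized quasi-polynomial time algorithms. This holds even if the prior is uniform and, within each component, every value is a constant or a fair coin.

\item \textbf{Separation from explicit scenarios.} Approximating the optimum within $(\log m)^{1/3-\varepsilon}$ is NP-hard. Under the randomized Exponential Time Hypothesis (ETH), every constant ratio therefore needs time exponential in a fixed power of $m$, even on $\frac12$-separated instances. So the subexponential tradeoff of the explicit model does not extend to mixtures, and an exponential dependence on $m$ as in \cite{CGMT23} cannot be avoided.

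\item \textbf{Other objectives.} We show how to lift a class of algorithms for independent values to mixtures at the loss of a factor $O(\log m)$. This gives an $O(\log m)$ approximation for selecting a basis of a matroid of any rank.
\end{itemize}

\begin{table}[ht]
\centering\small
\begin{tabular}{l|c|c|c}
 & Explicit scenarios & Mixtures, before & Mixtures, this work\\\hline
Ratio in polynomial time & $O(\log m)$ & $O(m)$ & $O(\log m)$\\
Quasi-NP-hard ratio & $4-\varepsilon$ & $4-\varepsilon$ & $\Omega(\log m)$\\
Unbounded ratio NP-hard? & no, under ETH & open & yes
\end{tabular}
\caption{\PB{} with $m$ scenarios or $m$ components. The first column of results is from \cite{FLT04,LLM20,CGMT23}.}
\label{tab}
\end{table}

\subsection{Techniques}
We start from the analysis of the greedy decision tree by Li, Liang, and Mussmann \cite{LLM20}, which pays for tests in two ways. A test that splits the hypotheses evenly enough is charged to the entropy of the hypothesis. The other tests lie on chains along which the majority answer of every test stays fixed. Feeding these majority answers to the optimal tree removes its adaptivity and leaves a solution to a \textsc{Min Sum Set Cover} instance, against which greedy is competitive.

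With noise, a box need not have a typical answer, and an observation need not rule out any component. We therefore replace the majority answer of a box by an \emph{independent draw from its posterior marginal}. If every box reveals little about the component per unit of cost, then a policy with a limited budget behaves almost the same on these draws as on the real values. On independent draws, the chance of finding a small value obeys a simple covering inequality. We also split the cost of each box between the entropy account and the covering account, where \cite{LLM20} assigns each test to one of them. The index is defined so that this split is exact.

The bound of \cite{LLM20} is better than logarithmic because a noiseless test that isolates a $\delta$ fraction of the hypotheses yields about $\delta\log\frac1\delta$ bits. A noisy box can concern a $\delta$ fraction of the components and yield only $O(\delta)$ bits, because it can return a fair coin under all the others. Our lower bound uses such boxes to hide which constraint of a label cover instance is being checked.

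\subsection{Organization of paper}
Section~\ref{sec:prelim} fixes notation and defines the greedy algorithm, and Section~\ref{sec:results} states the results. Sections~\ref{sec:sk1} and~\ref{sec:sk2} sketch the upper and lower bounds, which are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:rel} covers related work, and Section~\ref{sec:conc} lists open problems. Appendix~\ref{app:lift} treats other objectives.

\section{Preliminaries}\label{sec:prelim}

We write $[a]=\{1,\dots,a\}$ and $\log=\log_2$. An instance of \MPB{} consists of costs $c_1,\dots,c_n>0$, a prior on $[m]$, and a finitely supported distribution $P_{i,h}$ on $[0,\infty)$ for each box $i$ and component $h$. All numbers are rational and listed in the input. Nature draws $h$ from the prior and then draws the values $X_i\sim P_{i,h}$ independently.

A \emph{history} $\psi$ is a set of opened boxes together with their values. Let $y(\psi)$ be its smallest value, with $y(\emptyset)=\infty$. A \emph{policy} maps every history, including those of probability zero, to an unopened box or to the decision to stop. Its \emph{cost} is its total opening cost plus $y$ of its final history. Randomization does not lower the optimal expected cost, so we fix a deterministic optimal policy $\pi_{\OPT}$. Let $Z$ be its cost, which is a function of $(X_1,\dots,X_n)$, and let $C_{\OPT}=\E Z$. The running time of a policy is the time it takes to compute a move from the instance and the history.

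Fix a history $\psi$ of positive probability, and let $\mu$ be the posterior of $h$. Given $\psi$, the unopened values have law $\sum_h\mu(h)\bigotimes_iP_{i,h}$. The \emph{marginal} and the \emph{gain} of an unopened box $i$ are
\[
Q_i=\sum_h\mu(h)P_{i,h},\qquad g_i=\frac12\sum_h\mu(h)\,\Delta(P_{i,h},Q_i),
\]
where
\[
\Delta(P,Q)=\sum_{x:\,P(x)+Q(x)>0}\frac{(P(x)-Q(x))^2}{P(x)+Q(x)}
\]
is the triangular discrimination. The gain is a rational lower bound on the mutual information between $h$ and $X_i$ (see Lemma~\ref{lem:entropy}). The \emph{index} of box $i$ at $\psi$ is the number $\sigma>0$ with
\begin{equation}\label{eq:index}
\E_{X\sim Q_i}(\sigma-X)_+ + \sigma g_i=c_i .
\end{equation}
The left side is continuous, nondecreasing, convex and unbounded in $\sigma$, and it vanishes at $0$. Hence the index exists and is unique. Let $\sigma(\psi)$ be the smallest index of an unopened box, or $\infty$ if there is none.

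The \emph{greedy algorithm} starts with $\psi=\emptyset$ and $S=0$ and repeats the following round.
\begin{enumerate}
\item Set $S\leftarrow\max\{S,\sigma(\psi)\}$.
\item If $y(\psi)\le S$, stop. Otherwise open a box of smallest index and add it to $\psi$.
\end{enumerate}
We denote its expected cost by $C_G$. Posteriors and gains are rationals of polynomial length, and \eqref{eq:index} is piecewise linear, so a round takes polynomial time.

\section{Our results}\label{sec:results}

\subsection{Greedy algorithm}

\begin{theorem}\label{thm:greedy}
On every instance of \MPB{} with $m$ components,
\[
C_G\le 36(1+\ln m)\cdot C_{\OPT}.
\]
\end{theorem}

The ratio does not depend on the number of boxes, the smallest prior probability, or the distances between components. We have not optimized the constant.

\subsection{Approximation ratio tightness}

\begin{theorem}\label{thm:tight}
There is a constant $c>0$ such that, unless $\textnormal{NP}\subseteq\textnormal{BPTIME}(2^{\polylog})$, no polynomial time policy achieves ratio $c\log m$ for \MPB{} on all instances with $m$ sufficiently large. This holds even if the prior is uniform and every $P_{i,h}$ is uniform on one or two points.
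\end{theorem}

With a polynomial time reduction we obtain a smaller, but still unbounded, ratio.

\begin{theorem}\label{thm:np}
For every $\varepsilon\in(0,\frac13)$, it is NP-hard to approximate $C_{\OPT}$ within $(\log m)^{1/3-\varepsilon}$. Moreover, under randomized ETH there is an $\alpha_0>0$ such that no policy with running time $(\text{input size})^{O(m^{\alpha_0})}$ achieves a constant ratio. Both claims hold for $\frac12$-separated instances with a uniform prior.
\end{theorem}

Here randomized ETH is the assumption that 3SAT on $s$ variables has no bounded-error randomized algorithm with running time $2^{o(s)}$. The exponent $\alpha_0$ is the same for all constant ratios. In the explicit model, by contrast, every exponent $\alpha>0$ suffices for some constant ratio.

\subsection{Other objectives}

Replace $y(\psi)$ in the cost of a policy by a \emph{loss} $\Phi(\psi)\in[0,\infty]$. We assume that $\Phi$ is computable in polynomial time, does not increase when a history is extended, and is finite once all boxes are open. The cost of a policy \emph{started at $\psi$} is the cost of the further boxes it opens plus its final loss.

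\begin{definition}\label{def:quantile}
Let $\beta\ge1$. A \emph{$\beta$-quantile algorithm} for $\Phi$ is a deterministic polynomial time policy that receives a starting history $\psi$, a product distribution $Q$ on the unopened boxes, and a number $B>0$, and has the following guarantee under $Q$. If some policy started at $\psi$ has cost at most $B$ with probability at least $0.99$, then the algorithm has cost at most $\beta B$ with probability at least $0.9$.
\end{definition}

\begin{theorem}\label{thm:lift}
If $\Phi$ has a $\beta$-quantile algorithm, then there is a polynomial time $O(\beta(1+\ln m))$ approximation for loss $\Phi$ under mixtures of $m$ product distributions.
\end{theorem}

\begin{corollary}\label{cor:matroid}
Suppose the boxes are the elements of a matroid given by an independence oracle, and the loss is the smallest total value of a basis consisting of opened boxes. Then there is a polynomial time $O(1+\ln m)$ approximation.
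\end{corollary}

By Theorem~\ref{thm:tight}, this is tight already for rank one.

\section{Sketch of proof of Theorem~\ref{thm:greedy}}\label{sec:sk1}

\paragraph{Splitting the cost.} By \eqref{eq:index}, the cost of a box of index $\sigma$ is a \emph{search charge} $\E(\sigma-X)_+$ plus an \emph{information charge} $\sigma g$. Let $R$ be the largest value that $\min\{\sigma(\psi),y(\psi)\}$ takes during the run. A value below the current index ends the run, so the search charges and the selected value together cost at most $\E R$.

\paragraph{Bounding the information charges.} From any history, the gains still to be collected sum to at most $\ln m$ in expectation. We apply this at the first moment that the run rises above a level $\lambda$ and integrate over $\lambda$. The information charges then total at most $\ln m\cdot\E R$.

\paragraph{Bounding $R$.} Suppose all indices and all observed values exceed $\lambda$. Then each unit of cost buys $O(1/\lambda)$ gain and an $O(1/\lambda)$ chance of a value much smaller than $\lambda$. Run $\pi_{\OPT}$ with budget $\lambda/18$ on independent draws from the marginals. It is unlikely to find a small value. It also collects little gain, so the same is true on the real values. Hence $Z>\lambda/18$ with conditional probability at least $\frac12$, and $\E R\le36\,C_{\OPT}$ follows.

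\section{Sketch of proof of Theorem~\ref{thm:tight}}\label{sec:sk2}

\paragraph{One stage.} Take a label cover instance. A component hides an edge $e=(u,v)$, a key bit, and a mask bit for each label on the right side. There is one box for each vertex and label. The boxes at $u$ and $v$ show the mask bit of the label, projected along $e$ in the case of $u$, and those at $v$ add the key to it. All other boxes show fair coins. A searcher who knows a satisfying labeling opens one box per vertex. This does not reveal $e$, but for every edge it reveals what the key must be if that edge is $e$. If the instance has small value, a searcher with budget $T$ sees almost uniform bits. For this we need \emph{smoothness}, so that two labels of $u$ rarely show the same mask bit.

\paragraph{Many stages.} We chain about $\log T$ stages. The boxes of a stage are indexed by a guess of the earlier edges and keys, and a wrong guess gives only coins. A box of value zero is indexed by all the edges and keys. Knowing a key halves the number of guesses to try, so the informed searcher pays $O(1)$ in total, while in the case of small value every searcher pays $\Omega(T)$.

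\paragraph{Counting components.} In the case of small value, a searcher with budget $T$ reads only $O(T)$ mask bits. The masks can thus come from a small-bias space of size $2^{O(T)}$, which makes $T=\Omega(\log m)$.

\section{Proof of Theorem~\ref{thm:greedy}}\label{sec:upper}

\subsection{Notation}
Number the rounds of the greedy algorithm $1,\dots,t^*$, where it stops in round $t^*$. Let $\psi_t$ be the history at the start of round $t$, and put $\sigma_t=\sigma(\psi_t)$ and $y_t=y(\psi_t)$. For $t<t^*$, let $i_t$ be the box opened in round $t$ and let $\gamma_t$ be its gain at $\psi_t$. Define
\[
R=\max_{t\le t^*}\min\{\sigma_t,y_t\}.
\]
For $t<t^*$ the algorithm does not stop, so $y_t>\sigma_t$. In round $t^*$ we have $y_{t^*}\le\sigma_t$ for some $t\le t^*$. Therefore
\begin{equation}\label{eq:R}
\sigma_t\le R\quad\text{for all }t<t^*,\qquad\text{and}\qquad y_{t^*}\le R.
\end{equation}
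For $\lambda>0$, let $\tau_\lambda$ be the first round with $\min\{\sigma_t,y_t\}>\lambda$. It exists exactly when $R>\lambda$. The algorithm is deterministic, so if $\psi_{\tau_\lambda}$ can equal $\psi$, then it does so exactly when the values agree with $\psi$. Conditioning on $\psi_{\tau_\lambda}=\psi$ is thus the same as conditioning on $\psi$.

\subsection{The basic argument}

\begin{lemma}\label{lem:split}
We have $C_G\le\E R+\E\sum_{t<t^*}\sigma_t\gamma_t$.
\end{lemma}
\begin{proof}
Given $\psi_t$, the value $X_{i_t}$ has law $Q_{i_t}$. So \eqref{eq:index} gives
\[
C_G=\E\Big[y_{t^*}+\sum_{t<t^*}(\sigma_t-X_{i_t})_+\Big]+\E\sum_{t<t^*}\sigma_t\gamma_t .
\]
If $X_{i_t}\ge\sigma_t$ for all $t<t^*$, the bracket equals $y_{t^*}$. If $X_{i_t}<\sigma_t$ for some $t$, then the algorithm stops in round $t+1$ with $y_{t^*}=X_{i_t}$, and the bracket equals $\sigma_t$. In both cases it is at most $R$ by \eqref{eq:R}.
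\end{proof}

\subsection{Bounding the information charges}

\begin{lemma}\label{lem:entropy}
Start any policy at a history $\psi$ of positive probability. Given $\psi$, the expected sum of the gains of the boxes it opens, each evaluated just before it is opened, is at most $\ln m$.
\end{lemma}
\begin{proof}
Opening box $i$ lowers the entropy of the posterior, measured in nats, by $\sum_h\mu(h)\KL(P_{i,h}\|Q_i)$ in expectation. Since $-\ln x\ge 1-x$,
\[
\KL(P\|Q)=-2\sum_xP(x)\ln\sqrt{\frac{Q(x)}{P(x)}}\ \ge\ \sum_x\Big(\sqrt{P(x)}-\sqrt{Q(x)}\Big)^2\ \ge\ \frac12\Delta(P,Q),
\]
where the last step uses $(\sqrt a+\sqrt b)^2\le2(a+b)$. So the expected drop is at least $g_i$. The entropy always lies in $[0,\ln m]$, and the claim follows by summing over the steps.
\end{proof}

\begin{lemma}\label{lem:info}
We have $\E\sum_{t<t^*}\sigma_t\gamma_t\le\ln m\cdot\E R$.
\end{lemma}
\begin{proof}
If $t<t^*$ and $\sigma_t>\lambda$, then also $y_t>\lambda$, so $\tau_\lambda$ exists and $\tau_\lambda\le t$. Hence
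\[
\sum_{t<t^*}\sigma_t\gamma_t=\int_0^\infty\sum_{t<t^*:\ \sigma_t>\lambda}\gamma_t\,d\lambda\ \le\ \int_0^\infty\mathbf 1[R>\lambda]\sum_{\tau_\lambda\le t<t^*}\gamma_t\,d\lambda .
\]
By Lemma~\ref{lem:entropy} applied at $\psi_{\tau_\lambda}$, the last integrand has expectation at most $\ln m\cdot\Pr[R>\lambda]$.
\end{proof}

\subsection{Bounding $R$}

\subsubsection{Comparing the mixture with the product of its marginals}

The next lemma takes the place of following majority answers in \cite{LLM20}. It is a chain rule of the type Jayram \cite{Jay09} proved for Hellinger distance, and we give a direct proof. Its important feature is that the opening probabilities $x_i$ are computed under the product distribution, so they do not depend on $h$.

\begin{lemma}\label{lem:decouple}
Fix a history $\psi$ of positive probability, a policy started at $\psi$, and a set $A$ of final histories of that policy. Let $a$ be the probability of $A$ under the true law given $\psi$. Under $Q=\bigotimes_iQ_i$, let $b$ be the probability of $A$ and let $x_i$ be the probability that the policy opens box $i$. Put $G=\sum_ix_ig_i$. All marginals and gains here are those at $\psi$. Then
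\[
a\le 2b+9G\qquad\text{and}\qquad|a-b|\le4\sqrt G .
\]
\end{lemma}
\begin{proof}
Fix $h$ with $\mu(h)>0$, so that the support of $P_{i,h}$ lies in that of $Q_i$. Run the policy under $Q$. Let $L$ be the running product of the ratios $\xi_i=P_{i,h}(X_i)/Q_i(X_i)$ over the boxes it has opened. Put
\[
f(z)=\frac{(z-1)^2}{z+1}=z-3+\frac4{1+z}.
\]
For all $L,\xi\ge0$, direct calculation gives
\begin{equation}\label{eq:breg}
f(L\xi)-f(L)-f'(L)L(\xi-1)=\frac{4L^2(\xi-1)^2}{(1+L)^2(1+L\xi)}\le4f(\xi).
\end{equation}
The inequality holds because $L^2\le(1+L)^2$ and $L^2\xi\le(1+L)^2L\xi$.

When the policy opens box $i$, the ratio $\xi_i$ is independent of the past, with $\E\xi_i=1$ and $\E f(\xi_i)=\Delta(P_{i,h},Q_i)$. By \eqref{eq:breg}, this step raises $f(L)$ by at most $4\Delta(P_{i,h},Q_i)$ in expectation. Initially $f(L)=0$. At the end $\E f(L)=\Delta(\bar P_h,\bar Q)$, where $\bar P_h$ and $\bar Q$ are the laws of the final history under $\bigotimes_iP_{i,h}$ and under $Q$. Averaging over $h$,
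\[
\sum_h\mu(h)\Delta(\bar P_h,\bar Q)\le4\sum_ix_i\sum_h\mu(h)\Delta(P_{i,h},Q_i)=8G .
\]
By Cauchy--Schwarz,
\[
|a-b|\le\sum_h\sum_{z\in A}\mu(h)\,|\bar P_h(z)-\bar Q(z)|\le\sqrt{8G(a+b)} .
\]
The right side is at most $4\sqrt G$. It is also at most $(a+b)/3+6G$, which rearranges to $a\le2b+9G$.
\end{proof}

\subsubsection{Bounding $R$ above by the optimal cost}

\begin{lemma}\label{lem:cover}
Let $\psi$ have positive probability, and let $0<\lambda<\min\{\sigma(\psi),y(\psi)\}$. Then $\Pr[Z>\lambda/18\mid\psi]\ge\frac12$.
\end{lemma}
\begin{proof}
Put $B=\lambda/18$ and $e_i=\E_{X\sim Q_i}(\lambda-X)_+$. Every unopened box has index above $\lambda$, so
\begin{equation}\label{eq:price}
e_i+\lambda g_i\le c_i .
\end{equation}
Consider the following policy started at $\psi$. It simulates $\pi_{\OPT}$ from the empty history, reads the values in $\psi$ for free, and stops before its own opening cost would exceed $B$. Let $A$ be the event that it opens a box of value at most $B$. If $Z\le B$, then the simulation runs to completion and sees a value at most $B$. That value is not in $\psi$, since $y(\psi)>B$. So $Z\le B$ implies $A$.

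We use the notation of Lemma~\ref{lem:decouple}. The budget gives $\sum_ix_ic_i\le B$. Under $Q$, the decision to open box $i$ is independent of $X_i$, so
\[
b\le\sum_ix_i\Pr_{X\sim Q_i}[X\le B]\le\sum_i\frac{x_ie_i}{\lambda-B}.
\]
Since $2/(\lambda-B)\le9/\lambda$, Lemma~\ref{lem:decouple} and \eqref{eq:price} give
\[
\Pr[Z\le B\mid\psi]\le a\le\frac9\lambda\sum_ix_i(e_i+\lambda g_i)\le\frac{9B}\lambda=\frac12 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:R}
We have $\E R\le36\,C_{\OPT}$.
\end{lemma}
\begin{proof}
Applying Lemma~\ref{lem:cover} at $\psi_{\tau_\lambda}$ gives $\Pr[Z>\lambda/18]\ge\frac12\Pr[R>\lambda]$. Now integrate over $\lambda>0$.
\end{proof}

\subsection{Finishing the proof}
\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Lemmas~\ref{lem:split} and~\ref{lem:info} give $C_G\le(1+\ln m)\,\E R$. By Lemma~\ref{lem:R}, this is at most $36(1+\ln m)\,C_{\OPT}$.
\end{proof}

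\section{Proofs of Theorems~\ref{thm:tight} and~\ref{thm:np}}\label{sec:lower}

\subsection{Notation and tools}

A \emph{game} $\mathcal G$ consists of the following data:
\begin{itemize}
\item a bipartite multigraph $(U,V,E)$ without isolated vertices, and a finite set $\Gamma$;
\item a nonempty label set $\Lambda_z$ for each vertex $z$, with $\Lambda_v\subseteq\Gamma$ for $v\in V$;
\item a map $\rho_e:\Lambda_u\to\Gamma$ for each edge $e=(u,v)$.
\end{itemize}
A labeling $\phi$ \emph{satisfies} $e=(u,v)$ if $\rho_e(\phi(u))=\phi(v)$, and $\val(\mathcal G)$ is the largest fraction of edges satisfied by one labeling. The game has \emph{size at most $N$} if $U\cup V$, $E$, $\Gamma$ and every $\Lambda_z$ have at most $N$ elements.

The game is \emph{$\eta$-smooth} if, for every $u\in U$ and all distinct $b,b'\in\Lambda_u$, at most an $\eta$ fraction of the edges $e$ at $u$ have $\rho_e(b)=\rho_e(b')$. It is \emph{$w$-satisfiable} if one can give each $u\in U$ a label $\phi(u)$, and each $v\in V$ a set $\phi(v)$ of at most $w$ labels, so that $\rho_e(\phi(u))\in\phi(v)$ for every edge $e=(u,v)$. A game of value $1$ is $1$-satisfiable.

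We use three known results.

\begin{theorem}[Khot and Saket \cite{KS17}]\label{thm:ks}
There are a constant $a>0$ and a deterministic reduction, running in time $2^{\polylog(s)}$, that maps a 3SAT formula of sufficiently large size $s$ to an $\eta$-smooth game with $\eta=2^{-(\log s)^a}$. The game has value $1$ if the formula is satisfiable, and value at most $\eta$ otherwise.
\end{theorem}

This is a weakening of \cite[Theorem 7.2]{KS17}, which is restated in \cite{Var15}. There, labels are symmetric matrices over $\mathbb F_2$ of polylogarithmic dimension, and the maps $\rho_e$ are linear. Completeness uses labels of the form $x\otimes x$, soundness holds against all labels of low rank, and a nonzero symmetric matrix of low rank is sent to zero by few of the edges at a vertex. To obtain the form above, keep only the admissible labels $x\otimes x$, and note that the difference of two of them has rank at most two. (If a vertex has no such label, the formula is unsatisfiable and can be rejected outright.)

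\begin{theorem}[Dinur and Steurer \cite{DS14}, building on \cite{MR10}]\label{thm:ds}
For every constant $C>0$, it is NP-hard to distinguish games of size $N$ and value $1$ from games of size $N$ and value at most $(\log N)^{-C}$.
\end{theorem}

\begin{theorem}[Naor and Naor \cite{NN93}]\label{thm:nn}
Given $L$ and $\zeta\in(0,1)$, one can construct in time $\poly(L/\zeta)$ a multiset $\mathcal X\subseteq\{0,1\}^L$ such that $|\E_{x\in\mathcal X}(-1)^{\sum_{i\in I}x_i}|\le\zeta$ for every nonempty $I\subseteq[L]$.
\end{theorem}

The Fourier coefficients of the indicator of a subcube have absolute values summing to $1$. So every subcube has the same probability under $\mathcal X$ as under the uniform distribution, up to $\zeta$. It follows that a decision tree of depth $d$ has the same acceptance probability under both, up to $2^d\zeta$.

\subsection{The basic reduction}

Both theorems follow from one lemma, with different parameters.

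\begin{lemma}\label{lem:red}
Let $\mathcal G$ be an $\eta$-smooth game of size at most $N$. Let $T,r,\ell,w$ be positive integers and let $\delta>0$, with
\begin{equation}\label{eq:params}
2^{r\ell}\ge10T\qquad\text{and}\qquad r(40T)^2(\eta+w\delta)\le\tfrac1{10}.
\end{equation}
Put $M=N^r2^{r\ell+Tw\ell}$. In time $M^{O(1)}$ one can construct a $\frac12$-separated instance of \MPB{} with a uniform prior on $m\le M^{O(1)}$ components, in which every $P_{i,h}$ is uniform on $1$ or $2^\ell$ points, such that:
\begin{enumerate}
\item[(i)] if $\mathcal G$ is $w$-satisfiable, then $C_{\OPT}\le3$;
\item[(ii)] if $\val(\mathcal G)\le\delta$, then every policy has cost at least $T$ with probability at least $\frac12$.
\end{enumerate}
\end{lemma}

We give the construction here and prove (i) and (ii) in the next two subsections. Put $K=40T$ and $k=2wK$. For a vertex $z$, let $d(z)=\deg(z)/|E|$.

\paragraph{Components.} A \emph{mask} is a table $x$ with an $\ell$-bit entry $x(j,\gamma)$ for each $j\in[r]$ and $\gamma\in\Gamma$. Let $\mathcal X$ be the multiset of masks given by Theorem~\ref{thm:nn} with $\zeta=2^{-k\ell}/10$. An \emph{address of length $j$} is an element of $(E\times\{0,1\}^\ell)^j$. A component is a pair $(\theta,x)$, where $\theta=(e_1,s_1,\dots,e_r,s_r)$ is an address of length $r$ and $x\in\mathcal X$. We call $s_j$ the $j$th \emph{key} and write $\theta_{<j}$ for the prefix of $\theta$ of length $j-1$. The prior is uniform.

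\paragraph{Signal boxes.} For each \emph{stage} $j\in[r]$, address $a$ of length $j-1$, vertex $z$ and label $b\in\Lambda_z$, there is a box $(a,z,b)$. It is a \emph{left} box if $z\in U$ and a \emph{right} box if $z\in V$. Its cost is
\[
\frac{d(z)}{2^j|E|^{j-1}}\quad\text{for a left box},\qquad\qquad\frac1w\cdot\frac{d(z)}{2^j|E|^{j-1}}\quad\text{for a right box}.
\]
Its value is $T$ plus an $\ell$-bit integer, called its \emph{signal}. The box is \emph{active} for $\theta$ if $a=\theta_{<j}$ and $z$ is an endpoint of $e_j$. Under component $(\theta,x)$:
\begin{itemize}
\item an active left box has signal $x(j,\rho_{e_j}(b))$;
\item an active right box has signal $x(j,b)\oplus s_j$;
\item the inactive boxes have independent uniform signals.
\end{itemize}
We say that an active box \emph{reads} the mask entry that appears in its signal.

\paragraph{Prize boxes.} For each address $a$ of length $r$ there is a box of cost $|E|^{-r}$. Its value is $0$ if $a=\theta$, and $T$ otherwise.

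\medskip
Each component is a product distribution. Two different laws of one box are either two point masses, or a point mass and the uniform distribution on $2^\ell$ points, so the instance is $\frac12$-separated. We have $m=(|E|2^\ell)^r|\mathcal X|\le M^{O(1)}$, and the number of boxes is also $M^{O(1)}$.

\subsection{Completeness}

\begin{proof}[Proof of Lemma~\ref{lem:red}(i)]
Let $\phi$ witness that $\mathcal G$ is $w$-satisfiable. For $j=0,\dots,r$, the policy computes an address $a(\mathbf f)$ of length $j$ for every edge sequence $\mathbf f\in E^j$. For $j=0$ this is the empty address.

In stage $j$, for each $\mathbf f\in E^{j-1}$, the policy opens $(a(\mathbf f),u,\phi(u))$ for all $u\in U$, and $(a(\mathbf f),v,b)$ for all $v\in V$ and $b\in\phi(v)$. Since $\sum_ud(u)=\sum_vd(v)=1$, the stage costs at most $2\cdot2^{-j}$. For each edge $e=(u,v)$, the policy then sets $a(\mathbf f,e)=(a(\mathbf f),e,s)$, where $s$ is the XOR of the signals of
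\[
(a(\mathbf f),u,\phi(u))\qquad\text{and}\qquad(a(\mathbf f),v,\rho_e(\phi(u))).
\]
Both boxes have been opened. If $a(\mathbf f)=\theta_{<j}$ and $e=e_j$, then both are active and read the same entry, so $s=s_j$. By induction, $a(e_1,\dots,e_r)=\theta$.

Finally the policy opens the prize box of $a(\mathbf f)$ for every $\mathbf f\in E^r$. This costs $1$ and finds the value $0$. The total cost is at most $1+\sum_j2\cdot2^{-j}\le3$.
\end{proof}

\subsection{Soundness}

\begin{definition}
A set of boxes is \emph{safe} for $\theta$ if it does not contain the prize box of $\theta$, it contains at most $k$ active boxes, and no two of its active boxes read the same mask entry.
\end{definition}

Safety does not depend on the mask, and subsets of safe sets are safe. We first treat a fixed set of boxes, and then reduce adaptive policies to this case.

\begin{lemma}\label{lem:safe}
Suppose $\val(\mathcal G)\le\delta$. Every fixed set $S$ of boxes of total cost at most $T$ is safe for a uniformly random $\theta$ with probability at least $0.7$.
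\end{lemma}
\begin{proof}
The set $S$ contains at most $T|E|^r$ of the $|E|^r2^{r\ell}$ prize boxes. By \eqref{eq:params}, it contains that of $\theta$ with probability at most $\frac1{10}$.

A box $(a,z,b)$ of stage $j$ is active with probability $d(z)(|E|2^\ell)^{-(j-1)}$. This is at most twice its cost for a left box, and at most $2w$ times its cost for a right box. By Markov's inequality, except with probability $\frac1{20}+\frac1{20}$, the set $S$ has at most $K$ active left boxes and at most $wK$ active right boxes. It then has at most $k$ active boxes in all.

It remains to bound the probability that these two counts hold and yet two active boxes read the same entry. Such boxes belong to the same stage $j$. Fix $j$, condition on $\theta_{<j}=a$, and let $S(z)=\{b:(a,z,b)\in S\}$. The edge $e_j$ is still uniform. Call an edge $(u,v)$ \emph{light} if $|S(u)|\le K$ and $|S(v)|\le wK$. When the two counts hold, $e_j$ is light. There are three kinds of pairs.
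\begin{itemize}
\item Two active right boxes always read different entries.
\item Condition on the left endpoint $u$ of $e_j$, and suppose $|S(u)|\le K$. By smoothness and a union bound, two active left boxes read the same entry with probability at most $K^2\eta$.
\item A left and a right box read the same entry only if $e_j=(u,v)$ has $\rho_{e_j}(S(u))\cap S(v)\ne\emptyset$. Label each vertex $z$ by an independent uniform element of $S(z)$, or arbitrarily if $S(z)$ is empty. Each light edge with this property is satisfied with probability at least $1/(wK^2)$. So such edges form at most a $wK^2\delta$ fraction of $E$.
\end{itemize}
Summing over the stages gives at most $rK^2(\eta+w\delta)\le\frac1{10}$. The three failure probabilities add up to at most $0.3$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:red}(ii)]
A randomized policy is a mixture of deterministic ones, so fix a deterministic policy. Let $\pi$ be this policy, stopped before its opening cost would exceed $T$. Every box other than the prize box of $\theta$ has value at least $T$. So the original policy pays at least $T$ unless $\pi$ opens that box.

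For each $\theta$, let $\pi_\theta$ follow $\pi$, except that it halts and \emph{raises a flag} when the next box would make the set of opened boxes unsafe for $\theta$. If $\pi$ opens the prize box of $\theta$, then $\pi_\theta$ raises the flag. It suffices to show that the flag has probability at most $\frac12$.

Fix $\theta$ and the signals of the inactive boxes. The policy $\pi_\theta$ opens at most $k$ active boxes, so the flag is computed by a decision tree of depth at most $k\ell$ in the bits of the mask. Replacing $x\in\mathcal X$ by a uniform mask therefore changes its probability by at most $2^{k\ell}\zeta=\frac1{10}$.

Now fix only $\theta$, and let the mask be uniform. Every active box opened by $\pi_\theta$ reads an entry that has not been read before, so its signal is uniform and independent of the past. The same holds for the inactive boxes, and every prize box that $\pi_\theta$ opens has value $T$. The run of $\pi_\theta$ is thus distributed as in the \emph{null experiment}, in which all signals are independent and uniform and all prize boxes have value $T$.

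In the null experiment, the flag is raised exactly when the set $S$ of boxes opened by $\pi$ is unsafe for $\theta$. There, $S$ is independent of $\theta$ and has cost at most $T$. By Lemma~\ref{lem:safe}, the flag has probability at most $0.3$ in the null experiment, and so at most $0.4$ in the real instance.
\end{proof}

\subsection{Finishing the proofs}

Lemma~\ref{lem:red} gives a gap of $T/6$ in $C_{\OPT}$. It also applies to policies that do not report their expected cost. A policy of ratio at most $T/12$ has cost at least $T$ with probability at most $\frac14$ in case (i), by Markov's inequality, and with probability at least $\frac12$ in case (ii). A constant number of simulated runs then distinguishes the two cases with bounded error.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Apply Theorem~\ref{thm:ks} to a formula of size $s$. Let $N=2^{\polylog(s)}$, with $N\ge s$, bound the size of the game. Set
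\[
T=\lceil\log^2N\rceil,\qquad r=\lceil\log(10T)\rceil,\qquad\ell=w=1,\qquad\delta=\eta .
\]
Since $T=\polylog(s)$ and $\eta=2^{-(\log s)^a}$, condition \eqref{eq:params} holds for large $s$. We have $\log M=r\log N+r+T=O(T)$. So the instance is built in time $2^{\polylog(s)}$, and $\log m\le C_0T$ for an absolute constant $C_0$. Also $m\ge10T$, so $m$ grows with $s$. A polynomial time policy of ratio $\log m/(12C_0)$ would therefore decide 3SAT in randomized time $2^{\polylog(s)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Take a game of size $N$ from Theorem~\ref{thm:ds} with $C=2$, and let $\delta=(\log N)^{-2}$. Set
\[
T=\Big\lceil\Big(\frac{\log N}{\log\log N}\Big)^{1/3}\Big\rceil,\qquad r=1,\qquad\ell=\lceil\log(10T)\rceil,\qquad w=20(40T)^2 .
\]
We first make the game smooth. Identify each $\Lambda_u$, for $u\in U$, with a subset of $[N]$. Let $\mathcal F$ be a family of $\poly(N)$ maps $[N]\to[w]$ under which any two distinct points collide with probability at most $1/w$ \cite{CW79}. Replace $\Gamma$ by $\Gamma\times[w]$, and replace $\Lambda_v$ by $\Lambda_v\times[w]$ for $v\in V$. Replace each edge $e$ by parallel edges $(e,F)$, one for each $F\in\mathcal F$, with maps $b\mapsto(\rho_e(b),F(b))$.

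The new game has size $\poly(N)$ and is $\frac1w$-smooth. Its value is at most that of the old game, as one sees by dropping second coordinates. If $\phi$ satisfies every edge of the old game, then giving each $v\in V$ the labels $\{\phi(v)\}\times[w]$ shows that the new game is $w$-satisfiable.

We have $(40T)^2/w=\frac1{20}$ and $(40T)^2w\delta=O(T^4\delta)=o(1)$, so \eqref{eq:params} holds for large $N$. Moreover $Tw\ell=O(T^3\log T)=O(\log N)$, so $M=\poly(N)$. Lemma~\ref{lem:red} is then a polynomial time reduction with $m\le\poly(N)$. Its gap $T/6$ exceeds $(\log m)^{1/3-\varepsilon}$ for large $N$. This proves the first claim.

For the second, the composed reduction maps a formula with $s$ variables to an instance whose size, and in particular whose $m$, is at most $s^{C_1}$ for an absolute constant $C_1$. We may pad so that $N\ge s$, and then every constant is eventually below $T/12$. With $\alpha_0=1/(2C_1)$, a policy as in the theorem would decide 3SAT in randomized time $2^{O(\sqrt s\log s)}$.
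\end{proof}

\section{Related Work}\label{sec:rel}

Chawla, Gergatsouli, Teng, Tzamos, and Zhang \cite{CGTTZ20} began the study of approximation algorithms for correlated \PB. Their benchmark is the best \emph{partially adaptive} policy, which fixes the order of the boxes in advance. Against that benchmark, Gergatsouli and Tzamos \cite{GT23} showed that Weitzman's rule with updated distributions is a constant factor approximation, and Bansal, Huang, and Zhu \cite{BHZ25} obtained the optimal ratio $4$. Our rule also recomputes indices after each observation. The bonus term in \eqref{eq:index} is what lets it compete with fully adaptive policies.

Mixtures of product distributions also arise in noisy decision tree problems. The guarantees of Chen, Hassani, and Krause \cite{CHK17} and of Gan, Jia, and Li \cite{GJL21} depend on a noise or separation parameter. Those of Jia, Navidi, Nagarajan, and Ravi \cite{JNNR24} depend on how many outcomes are noisy.

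Several of our ingredients have precedents besides \cite{LLM20}. Navidi, Kambadur, and Nagarajan \cite{NKN20} use a greedy score that adds information to coverage in the explicit model. Charging exploration to posterior entropy underlies information-directed sampling \cite{RV18}, and comparing against a reference model is central to the decision-estimation coefficient \cite{FKQR21}. In the lower bound, masking a key so that only a satisfying pair reveals it is a form of conditional disclosure of secrets \cite{GIKM00}. Smoothness is due to Khot \cite{Kho02}, and decoding short lists by a random labeling is standard from the hardness of \textsc{Set Cover} \cite{LY94}. The appendix uses a doubling analysis in the style of \cite{INZ16}, the amortization of Kleinberg, Waggoner, and Weyl \cite{KWW16}, and Singla's algorithm for matroids \cite{Sin18}.

\section{Conclusion}\label{sec:conc}
We end with three questions.
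\begin{enumerate}
\item Is ratio $\Omega(\log m)$ NP-hard? Our reduction needs more than polynomial time both for the smooth game and for its growing number of stages.
\item Our hard instances use very unequal opening costs. Is a ratio of $o(\log m)$ achievable for mixtures when all boxes cost the same?
\item Can one get an absolute constant ratio in time $2^{\poly(m)}\cdot\poly(\text{input size})$ without a separation assumption?
\end{enumerate}

\appendix

\section{Other objectives}\label{app:lift}

\subsection{Proof of Theorem~\ref{thm:lift}}

Here $\pi_{\OPT}$, $Z$ and $C_{\OPT}$ refer to the loss $\Phi$. Lemmas~\ref{lem:entropy} and~\ref{lem:decouple} do not involve the loss, so they still apply.

\paragraph{Algorithm.} Let $B_0=\min_ic_i$. If $\Phi(\emptyset)\le B_0$, stop at once, which is optimal. Otherwise $C_{\OPT}\ge B_0$. Let $B_j=2^jB_0$, and let $J$ be the first $j$ with $B_j\ge\sum_ic_i$. In phase $j=0,\dots,J-1$, do the following.
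\begin{enumerate}
\item While some unopened box has $g_i\ge c_i/(10^6\beta B_j)$ at the current history, open such a box.
\item Let $\psi$ be the current history and $Q$ the product of the current marginals. Run the quantile algorithm with input $(\psi,Q,B_j)$ on the real boxes, and interrupt it before its opening cost would exceed $\beta B_j$.
\item If the loss is now at most $\beta B_j$, stop.
\end{enumerate}
In phase $J$, open all remaining boxes and stop. There are polynomially many phases.

\paragraph{Cost of a phase.} Let $q_j$ be the probability of reaching phase $j$. Given that a phase $j<J$ is reached, step 1 costs at most $10^6\beta B_j\ln m$ in expectation, by Lemma~\ref{lem:entropy}. Steps 2 and 3 cost at most $2\beta B_j$. Phase $J$ costs at most $B_J$ plus a loss that is at most $Z$, by monotonicity of $\Phi$. So the expected cost of the algorithm is at most
\begin{equation}\label{eq:phases}
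C_{\OPT}+\beta(2+10^6\ln m)\sum_{j\le J}B_jq_j .
\end{equation}

\paragraph{Probability of continuing.} Fix $j<J$ and the history $\psi$ of step 2. Any policy started at $\psi$ that never spends more than $\beta B_j$ has $G\le10^{-6}$ in Lemma~\ref{lem:decouple}. For such a policy, probabilities under the true law and under $Q$ differ by at most $0.004$.

Call $\psi$ \emph{good} if $\Pr[Z>B_j\mid\psi]\le0.005$. By Markov's inequality, step 2 of phase $j$ is reached at a history that is not good with probability at most $200\Pr[Z>B_j]$.

Suppose $\psi$ is good. Consider the policy that simulates $\pi_{\OPT}$, reads $\psi$ for free, and stops before its opening cost would exceed $B_j$. By monotonicity of $\Phi$, its cost is at most $B_j$ whenever $Z\le B_j$. So its cost is at most $B_j$ with probability at least $0.995$ under the true law, and at least $0.99$ under $Q$. By Definition~\ref{def:quantile}, the interrupted run of step 2 ends with loss at most $\beta B_j$ with probability at least $0.9$ under $Q$. Under the true law this probability is more than $\frac34$. Hence
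\[
q_{j+1}\le\tfrac14q_j+200\Pr[Z>B_j].
\]
Multiply by $B_{j+1}=2B_j$ and sum over $j<J$. Since $\sum_jB_j\mathbf 1[Z>B_j]\le2Z$, we get
\[
\sum_{j\le J}B_jq_j\le B_0+\frac12\sum_{j\le J}B_jq_j+800\,C_{\OPT}.
\]
So $\sum_{j\le J}B_jq_j\le1602\,C_{\OPT}$, and \eqref{eq:phases} proves the theorem. \qed

\subsection{Proof of Corollary~\ref{cor:matroid}}

We show that the greedy policy of \cite{Sin18} is an $O(1)$-quantile algorithm. Fix $\psi$, $Q$ and $B$. For a box $i$ outside $\psi$, let $\sigma_i$ solve $\E_Q(\sigma_i-X_i)_+=c_i$, and put $Y_i=(\sigma_i-X_i)_+$. For a box in $\psi$, put $Y_i=0$. Let $\kappa_i=X_i+Y_i$, and let $W$ be the minimum $\kappa$-weight of a basis. Under $Q$, the decision to open box $i$ is independent of $X_i$. So every policy started at $\psi$ satisfies
\begin{equation}\label{eq:amort}
\E[\text{opening cost}]=\E\sum_{i\text{ opened}}Y_i .
\end{equation}

\paragraph{A cheap policy makes $W$ small.} Suppose some policy has cost at most $B$ with probability at least $0.99$. Stop it before its opening cost would exceed $B$. Whenever its cost is at most $B$, it holds a basis of value at most $B$, and so $W\le B+\sum_{i\text{ opened}}Y_i$. By \eqref{eq:amort}, this sum has expectation at most $B$. With $L=101B$, Markov's inequality gives $\Pr[W>L]\le0.02$.

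\paragraph{The algorithm.} Give box $i$ priority $\sigma_i$ while it is unopened, and priority $\kappa_i$ once it is open. Among the boxes not spanned by those selected so far, take one of smallest priority, preferring open boxes in ties. If it is unopened, open it, and otherwise select it. Stop when a basis has been selected. This policy has three properties.
\begin{enumerate}
\item[(a)] The selected basis has $\kappa$-weight $W$, and so value at most $W$. Indeed, the priority of box $i$ never exceeds $\kappa_i$, so each selected box has the smallest $\kappa$ among the unspanned boxes.
\item[(b)] We have $\sum_{i\text{ opened}}Y_i\le W$. A box opened with $Y_i>0$ keeps its priority and is selected in the next step, and $Y_i\le\kappa_i$.
\item[(c)] Every box that the policy opens has $\sigma_i\le W$. The smallest priority never decreases, so the next selected box has $\kappa$-weight at least $\sigma_i$.
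\end{enumerate}

\paragraph{Its cost.} Consider the variant that halts rather than open a box with $\sigma_i>L$, and that also halts once $\sum_{i\text{ opened}}Y_i>L$. Since $Y_i\le\sigma_i$, this sum never exceeds $2L$. By \eqref{eq:amort} and Markov's inequality, the opening cost of the variant exceeds $100L$ with probability at most $0.02$. By (b) and (c), the variant coincides with the algorithm when $W\le L$. Together with (a), this shows that the algorithm has cost at most $101L=101^2B$ with probability at least $0.96$. It is therefore a $101^2$-quantile algorithm, and Theorem~\ref{thm:lift} applies. \qed

\end{document}
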